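\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\mathrm{Signal}}

\title{\bf Jointly Node-Private Community Detection\\ in Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reliable exact recovery in the stochastic block model is known to require a node-privacy budget of order $\log n$, under both pure and approximate differential privacy. We show that this barrier comes from one coordinate of the output, the label of the protected vertex. We study \emph{joint} node privacy, where each vertex receives its own label and the labels of all other vertices, taken together, must be $(\eps,\delta)$-private with respect to all of its edges. For a fixed number of communities, constant signal-to-noise ratio and degrees of order $a$, we prove that the budget needed for exact recovery is of order
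\[
\min\Bigl\{\frac{\log n}{\sqrt a},\ \frac{\log(1/\delta)}{a}\Bigr\}
\]
whenever this quantity is at least one, and that a constant budget suffices otherwise. At logarithmic degree the answer is $\Theta(\sqrt{\log n})$ for pure privacy and $O(1)$ for polynomially small $\delta$, all the way down to the non-private recovery threshold. For smaller pure budgets above a constant, the minimax mis-match ratio is $\exp\{-\Theta(\eps\sqrt a)\}$. The estimators come from an online relabeling game and, in the exact recovery regime, run in polynomial time with high probability. The matching lower bound uses a grid of ambiguous vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

Community detection assigns a label to every individual in a network, and the network is often confidential. Node-level differential privacy (DP) is the standard way to protect an individual along with all of their links. This paper asks whether that protection is compatible with labeling everyone correctly at a small privacy budget. We work in the stochastic block model (SBM) with $n$ vertices, $K$ communities, and edge probabilities $a/n$ within and $b/n$ across communities.

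\paragraph{Non-private benchmark.}
The optimal fraction of misclassified vertices is $\exp\{-(1+o(1))\Sig\}$, where $\Sig$ is an explicit quantity of order $a$ when $b/a$ stays away from $0$ and $1$ \cite{ZZ,GMZZ}. For equal communities, exact recovery has a sharp threshold at $\Sig=\log n$ \cite{ABH,MNS,AS}. If only single edges are protected, a constant budget suffices for exact recovery at logarithmic degree \cite{MNVT,Chen}; see \cite{CEKKL} for recent fast algorithms.

\paragraph{The challenge of node privacy.}
Klopp and Zadik \cite{KZ} proved that, under pure node-DP, a budget $\eps$ of order $\log n$ is necessary and sufficient for exact recovery with polynomially small failure probability. Marchis, D'souza, Fl\'idr and Loh \cite{MDFL} showed that even consistent recovery needs $\eps\to\infty$. Marchis, Klopp, Loh and Zadik \cite{MKLZ} reached the budget $\log n$ in polynomial time with high probability, and extended the lower bound to approximate and zero-concentrated DP. A likelihood ratio bound of $e^\eps=n^{\Theta(1)}$ protects very little, and they asked whether some other notion of privacy avoids a budget that grows with $n$.

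The obstruction is easy to locate: an accurate labeling discloses the community of the very vertex being protected. Many applications never publish the labeling. A platform may use each label only to serve the person it belongs to. The appropriate requirement is then \emph{joint} differential privacy, introduced by Kearns, Pai, Roth and Ullman \cite{KPRU}: everything given to the other participants must be private with respect to one's own data.

The usual route to joint privacy is the billboard lemma \cite{HHRRW}, in which each participant combines a private public message with their own data. It does not apply here, because an edge belongs to both endpoints. A label computed from the edges of $i$ can leak the edges of every other vertex, and rewiring one vertex can change the data of all the others.

\paragraph{Questions addressed in this paper.}
\begin{quote}\centering\itshape
Can every vertex learn its community under joint node privacy with a constant budget?\\
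What is the optimal trade-off between the budget, the degree and the error?
\end{quote}

\subsection{Main contribution}

Our first result (Theorem~\ref{thm:pure}) is a pure $\eps$-jointly node-private estimator whose expected mis-match ratio is at most
\[
\exp\{-(1-\gamma)\Sig\}+\exp\{-c\,\eps\sqrt a\}
\]
for any fixed $\gamma>0$ and all $\eps$ above a constant. The degree may be a large constant. The budget is multiplied by $\sqrt a$ in the exponent, whereas under ordinary node-DP the exponent is of order $\eps$ \cite{KZ}. Our second result (Theorem~\ref{thm:approx}) gives exact recovery at a constant budget with $\delta=e^{-c\eps a}$. This answers the question of \cite{MKLZ} affirmatively.

Our third result (Theorem~\ref{thm:lower}) shows that both are optimal up to constants: once $\delta\le e^{-C\eps a}$, the exponent $\eps\sqrt a$ cannot be improved below the exact recovery threshold. The resulting budgets are as follows, for $\Sig$ above $\log n$ by any constant factor.

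\begin{center}
\begin{tabular}{lccc}
\toprule
 & $a\asymp\log n$ & $\log n\lesssim a\le\log^2n$ & $a\ge\log^2 n$\\
\midrule
joint node-DP, $\delta=0$ & $\Theta(\sqrt{\log n})$ & $\Theta(\log n/\sqrt a)$ & $O(1)$\\
joint node-DP, $\delta=n^{-\Theta(1)}$ & $\Theta(1)$ & $O(1)$ & $O(1)$\\
\bottomrule
\end{tabular}
\end{center}

With polynomially small $\delta$ and $a\gg\log^3n$, one can even let $\eps\to0$ (Proposition~\ref{prop:small}).

Joint privacy is weaker than node-DP, so none of this contradicts the earlier lower bounds. Our pure estimator nevertheless gives up nothing in the setting of \cite{KZ}. Its \emph{entire} output is $O(\eps\sqrt a)$-node-DP. At logarithmic degree, one estimator therefore attains the optimal node-DP budget $O(\log n)$ and the optimal joint budget $O(\sqrt{\log n})$.

The square root has a simple explanation. An adversary rewires vertices one at a time, and we may relabel only the vertex just rewired. We let its neighbors vote, but allow each vertex at most $m$ votes. The adversary can plant about $a$ false neighbors, use them to mislead $m$ vertices, and then remove them, which costs $a/m$ rewirings per error. Alternatively it can exhaust the true neighbors of a vertex, which costs $m$ per error. The choice $m=\sqrt a$ balances the two attacks, and the lower bound shows that no mechanism does better.

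\paragraph{Related work.}
Joint privacy has been used on graphs at the edge level for personalized PageRank \cite{EMPTZ}, and implicit private solutions have been studied for matchings \cite{DLLZ}. We know of no earlier treatment of community recovery under joint node privacy. Our estimator is an exponential mechanism \cite{MT}. Its score adapts the inverse sensitivity mechanism \cite{AD} and the reductions from robustness to privacy \cite{HKMN,AUZ}, and it takes the place of the extension lemma of \cite{BCSZ} used in \cite{KZ}. Limiting how often an individual is consulted is an idea from \cite{KMS}. The vertex scores come from \cite{ZZ,GMZZ}, and the last step of the lower bound is a packing argument in the spirit of \cite{HT}.

\paragraph{Paper organization.}
Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:upper} constructs the estimator and states the upper bounds, which are proved in the appendices. Section~\ref{sec:lower} proves the lower bound and derives the thresholds.

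\paragraph{Notation.}
We identify a graph on $[n]$ with its adjacency matrix, and write $N_A(i)$ for the neighborhood of $i$. For a labeling $\sigma\in[K]^n$, $\sigma_{-v}$ omits coordinate $v$. A \emph{renaming} of $\sigma$ is $\pi\circ\sigma$ with $\pi\in S_K$. The positive constants $c,C$, and those hidden in $\lesssim$, $\asymp$, $O$ and $\Theta$, depend only on the fixed parameters $K,\beta,\rho_\pm,\gamma$ introduced below, and may change between occurrences. We use the Chernoff bound in the form
\begin{equation}\label{eq:chernoff}
\Prob(Z\ge z)\le(e\mu/z)^z\qquad(z\ge\mu)
\end{equation}
for a sum $Z$ of independent Bernoulli variables with mean at most $\mu$. In particular $\Prob(Z\ge8a)\le e^{-8a}$ when $\mu=a$.

\section{Getting started: community detection under joint privacy}\label{sec:setting}

\subsection{Model and accuracy}

Fix $K\ge2$, $\beta\ge1$ and $0<\rho_-\le\rho_+<1$. Let $\Sigma_\beta$, assumed nonempty, be the set of labelings whose classes all have size between $n/(\beta K)$ and $\beta n/K$. Given $\sigma_0\in\Sigma_\beta$, the graph $A\sim\mathrm{SBM}(\sigma_0)$ has independent edges, present with probability $p=a/n$ within a class and $q=b/n$ across classes. As in \cite{KZ}, the estimator knows $a$ and $b$, and $\rho_-\le b/a\le\rho_+$.

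Let $d(\sigma,\tau)$ be the least Hamming distance between $\sigma$ and a renaming of $\tau$. The mis-match ratio is $r=d/n$. \emph{Exact recovery} means that $\sup_{\sigma_0}\Prob(r(\sigma_0,\hat\sigma)>0)\to0$. Put
\[
I=-2\log\bigl(\sqrt{pq}+\sqrt{(1-p)(1-q)}\bigr),\qquad
\Sig=\begin{cases}nI/2,&K=2,\\ nI/(\beta K),&K\ge3.\end{cases}
\]
For $a\le n/2$ we have $(\sqrt a-\sqrt b)^2\le nI\le 2a$, so $\Sig\asymp a$ and $\Sig\le a$.

\subsection{Node-level and joint differential privacy}

Write $A\sim_vA'$ if the graphs differ only on pairs containing $v$. Let $M$ map graphs to random labelings, and consider the inequality
\begin{equation}\label{eq:dp}
\Prob(M(A)\in E)\le e^\eps\,\Prob(M(A')\in E)+\delta .
\end{equation}
Node-DP requires it for all $v$, all $A\sim_vA'$ and all $E\subseteq[K]^n$. Edge-DP requires it when $A$ and $A'$ differ on one pair. We omit $\delta$ when it is zero.

\begin{definition}[Joint node privacy]
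$M$ is \emph{$(\eps,\delta)$-jointly node-private} if \eqref{eq:dp} holds for all $v$, all $A\sim_vA'$, and all events $E$ that depend only on $\sigma_{-v}$.
\end{definition}

The requirement covers all graphs, with no degree restriction. It implies that if any set of vertices pool or publish their labels, every other vertex retains ordinary node-DP. Iterating the definition gives a group version. If $A$ and $A'$ differ only on pairs meeting $T$, and $E$ depends only on coordinates outside $T$, then
\begin{equation}\label{eq:group}
\Prob(M(A')\in E)\ge e^{-\eps|T|}\,\Prob(M(A)\in E)-|T|\delta .
\end{equation}

\subsection{An exponential mechanism for joint privacy}

For joint privacy, a score need only be stable after we are allowed to change the label of the rewired vertex.

\begin{lemma}\label{lem:em}
For each graph $A$, let $L_A:[K]^n\to[0,\infty]$ be not identically infinite. Suppose that for all $A\sim_vA'$ and all $\sigma$ there is $\sigma'$ with
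\begin{equation}\label{eq:extend}
\sigma'_{-v}=\sigma_{-v}\quad\text{and}\quad L_{A'}(\sigma')\le L_A(\sigma)+1 .
\end{equation}
Then sampling $\sigma$ with probability proportional to $e^{-\eta L_A(\sigma)}$ is $(2\eta+2\log K)$-jointly node-private.
\end{lemma}

\begin{proof}
Let $w_A(\sigma_{-v})$ be the sum of $e^{-\eta L_A(\sigma)}$ over the $K$ values of $\sigma(v)$. Applying \eqref{eq:extend} to the largest term gives $w_A\le Ke^\eta w_{A'}$. By symmetry $w_{A'}\le Ke^\eta w_A$, so the normalizing constants are also within a factor $Ke^\eta$ of each other.
\end{proof}

\section{The upper bound: a jointly private estimator via a relabeling game}\label{sec:upper}

\subsection{The estimator}\label{sec:estimator}

\paragraph{Scores.}
Set
\[
t=\frac12\log\frac{p(1-q)}{q(1-p)},\qquad\lambda=\frac1{2t}\log\frac{1-q}{1-p}.
\]
Then $t\asymp1$ for $a\le n/2$, and a direct computation gives
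\begin{equation}\label{eq:mgf}
e^{-t\lambda}(qe^t+1-q)=e^{t\lambda}(pe^{-t}+1-p)=e^{-I/2}.
\end{equation}
By Jensen's inequality, $q\le\lambda\le p$. For $X\subseteq[n]$, the score of label $k$ is
\[
s_k(X,\sigma)=|X\cap\sigma^{-1}(k)|-\lambda|\sigma^{-1}(k)| .
\]
Fix $\gamma\in(0,1)$, and choose a constant $\kappa\in(0,1)$ so small that
\begin{equation}\label{eq:kappa}
8t\kappa a\le\gamma\,\Sig/4\qquad\text{and}\qquad7\kappa a<(a-b)/(\beta K).
\end{equation}
Let $C_0\ge2$ be the absolute constant specified in Appendix~\ref{app:time}. Put $C_1=4C_0^2/\kappa^2$ and $\kappa_1=\kappa^2/(4e^3)$. Let $P_\sigma$ be the $n\times n$ matrix with entry $p$ where $\sigma(i)=\sigma(j)$ and $q$ elsewhere.

\begin{definition}
Let $B$ be a graph and $\sigma\in[K]^n$. A vertex $i$ is \emph{firm} in $(B,\sigma)$ if $|N_B(i)|\le8a$ and
\[
s_{\sigma(i)}(N_B(i),\sigma)\ge s_k(N_B(i),\sigma)+8\kappa a\qquad\text{for all }k\ne\sigma(i).
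\]
Otherwise it is \emph{weak}. The pair $(B,\sigma)$ is \emph{regular} if:
\begin{itemize}
\item[(R1)] $|\1_X^\top(B-P_\sigma)\1_Y|\le C_0\sqrt a\,n$ for all disjoint $X,Y\subseteq[n]$;
\item[(R2)] for every $S$ with $|S|\le\kappa_1n$, at most $C_1|S|/a$ vertices have $\kappa a$ or more neighbors in $S$.
\end{itemize}
A regular pair with no weak vertex is \emph{perfect}.
\end{definition}

\paragraph{The game.}
A \emph{play} starts from a regular pair $(B,\sigma^0)$, at a fee of $\sqrt a$ for each of its weak vertices. It then makes finitely many moves of three kinds.
\begin{itemize}
\item A \emph{vertex move} at $v$ costs $1$. It replaces the edges at $v$ arbitrarily, and then resets the label of $v$ by the rule below.
\item An \emph{edge move} costs $1$. It adds or deletes one edge and changes no label.
\item A \emph{silent move} at $v$ costs $\sqrt a$. It replaces the edges at $v$ arbitrarily and changes no label.
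\end{itemize}
Vertex moves give joint privacy. The other two give the additional edge-DP and node-DP guarantees.

\paragraph{The labeling rule.}
Let $m=\lceil\sqrt a\rceil$, $D=\lceil9a\rceil$ and $\Delta=\lfloor\kappa_1n/(10\sqrt a)\rfloor$. Divide the vertex moves into consecutive \emph{epochs} of $\Delta$ moves. Every vertex has a counter, set to zero at the start of each epoch. At a vertex move at $v$, let $X$ be the set of neighbors of $v$, after rewiring, whose counters are below $m$. If there are more than $D$, keep the $D$ with the smallest indices. We call $X$ the set of \emph{voters}. Give $v$ the smallest label maximizing $s_k(X,\sigma^0)$, and add one to each voter's counter. The rule always uses the initial labeling $\sigma^0$.

\paragraph{The jointly private estimator.}
Let $L_A(\sigma)$ be the least cost, including the fee, of a play that ends with graph $A$ and labeling $\sigma$. It is infinite if there is no such play. Our estimator is
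\begin{equation}\label{eq:estimator}
\Prob(\hat\sigma=\sigma\mid A)\ \propto\ \exp\{-\eps L_A(\sigma)/4\}.
\end{equation}
Regular pairs exist by Lemma~\ref{lem:typical}, and every graph can be reached from one, so this is well defined.

\begin{lemma}[Privacy]\label{lem:privacy}
If $\eps\ge4\log K$, then $\hat\sigma$ is $\eps$-jointly node-private. It is also $(\eps/2)$-edge-DP and $(\eps\sqrt a/2)$-node-DP.
\end{lemma}

\begin{proof}
Let $A\sim_vA'$. Appending a vertex move at $v$ to a play ending at $(A,\sigma)$ gives \eqref{eq:extend}, so Lemma~\ref{lem:em} applies with $\eta=\eps/4$. Appending a silent move gives $L_{A'}(\sigma)\le L_A(\sigma)+\sqrt a$. Appending an edge move gives $L_{A'}(\sigma)\le L_A(\sigma)+1$ when the graphs differ on one pair. The last two claims are then the usual guarantee of the exponential mechanism.
\end{proof}

\subsection{The main theorem: the rate of the estimator}

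\begin{theorem}[Pure joint privacy]\label{thm:pure}
For every $\gamma\in(0,1)$ there are $c,C>0$ such that, if $C\le a\le n/C$ and $\eps\ge C$, the estimator \eqref{eq:estimator} is $\eps$-jointly node-private and
\[
\sup_{\sigma_0\in\Sigma_\beta}\E\,r(\sigma_0,\hat\sigma)\le e^{-(1-\gamma)\Sig}+e^{-c\eps\sqrt a}.
\]
\end{theorem}

\paragraph{Proof sketch.}
The central fact is deterministic (Lemma~\ref{lem:game}). If $(A,\sigma_0)$ is regular with $N$ weak vertices, a play of cost $L$ ending at $A$ leaves $O(N+L/\sqrt a+L^2/n)$ wrong labels. Thus $f$ errors, for $f$ well above $N$, cost at least a constant times $\min\{f\sqrt a,\sqrt{fn}\}$. This outweighs the number of labelings with $f$ errors once $f/n\ge e^{-c\eps\sqrt a}$. The weak vertices account for the non-private term. Appendix~\ref{app:main} has the details.

\subsection{Approximate privacy and running time}

Approximate privacy lets us ignore long plays, and short plays cause no errors.

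\begin{theorem}[Approximate joint privacy]\label{thm:approx}
For every $\gamma\in(0,1)$ there are $c,C>0$ such that, if $C\le a\le n/C$ and $\eps\ge C$, some $(\eps,e^{-c\eps a})$-jointly node-private estimator satisfies
\[
\sup_{\sigma_0\in\Sigma_\beta}\Prob\bigl(r(\sigma_0,\hat\sigma)>0\bigr)\le ne^{-(1-\gamma)\Sig}+e^{-c\eps a}.
\]
\end{theorem}

\begin{proposition}[Small budgets]\label{prop:small}
Let $0<\eps\le1$ and $0<\delta\le1/2$. If $C\eps^{-3}\log^2(1/\delta)\log n\le a\le n/C$, some $(\eps,\delta)$-jointly node-private estimator has $\Prob(r(\sigma_0,\hat\sigma)>0)\le\delta+C/n$ for all $\sigma_0\in\Sigma_\beta$.
\end{proposition}

\begin{proposition}[Running time]\label{prop:time}
Assume $a=o(n)$ and $(1-\gamma)\Sig\ge(1+\gamma)\log n$. The estimator of Theorem~\ref{thm:approx} can be sampled exactly, on every input, by an algorithm that runs in polynomial time with probability $1-o(1)$ under the SBM. The same holds for \eqref{eq:estimator} when $\eps\ge C\max\{1,\log n/\sqrt a\}$.
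\end{proposition}

As in \cite{MKLZ}, the algorithm checks a certificate and falls back on exhaustive computation in rare cases. We assume exact real arithmetic, and privacy refers to the output rather than the running time. These three results are proved in Appendix~\ref{app:aux}.

\section{The lower bound}\label{sec:lower}

To force a wrong label at a vertex while avoiding its own coordinate, one expects to rewire about $a$ of its neighbors. This suggests an exponent of order $\eps a$. The proof below instead forces about $\sqrt a$ errors with $O(a)$ rewirings in total.

\begin{theorem}[Lower bound]\label{thm:lower}
There is $C>0$, depending only on $K$ and $\beta$, such that the following holds. Suppose
\[
a\ge C,\qquad1\le\eps\sqrt a\le C^{-1}\log(n/a),\qquad\delta\le e^{-C\eps a}.
\]
Then for every $(\eps,\delta)$-jointly node-private $M$ there is $\sigma_0\in\Sigma_\beta$ with
\[
\Prob\bigl(r(\sigma_0,M(A))\le e^{-C\eps\sqrt a}\bigr)\le e^{-\sqrt a}.
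\]
\end{theorem}

\begin{proof}
Put $r_0=e^{-C\eps\sqrt a}$, so that $a/n\le r_0\le e^{-C}$. Suppose that $\Prob(r(\sigma_0,M(A))\le r_0)>e^{-\sqrt a}$ for every $\sigma_0\in\Sigma_\beta$. Let $n_1,\dots,n_K$ be the class sizes of some element of $\Sigma_\beta$, and let $h$ be an even integer in $[\sqrt a,2\sqrt a]$.

\paragraph{Step 1: A grid of ambiguous vertices.}
Place an $h\times h$ grid $Q$ of distinct vertices uniformly at random in $[n]$, and let $U=[n]\setminus Q$. Draw a uniform labeling $\tau$ of $U$ with class sizes $n_1-h^2/2,\ n_2-h^2/2,\ n_3,\dots,n_K$. Given these, draw independently:
\begin{itemize}
\item a graph on $U$ with labels $\tau$ and edge probabilities $p,q$;
\item sets $R_1,\dots,R_h\subseteq U$, each distributed as the neighborhood in $U$ of a vertex with label $1$;
\item sets $R'_1,\dots,R'_h\subseteq U$, each distributed as the neighborhood in $U$ of a vertex with label $2$.
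\end{itemize}
Extend the graph on $U$ to a graph $G$ on $[n]$. Join the grid vertex $(x,y)$ to $R_x\cup R'_y$, and join any two grid vertices in a common row or column independently with probability $p$. Let $\mathcal G$ be the event that all $2h$ sets have size at most $8a$. By \eqref{eq:chernoff}, $\Prob(\mathcal G^c)\le2he^{-8a}\le\frac12e^{-\sqrt a}$.

\paragraph{Step 2: Turn any line of the grid into part of an SBM.}
Choose one of the $2h$ rows and columns uniformly, and call it $\Lambda$.
\begin{itemize}
\item If $\Lambda$ is row $x$, give its vertices label $2$, give $(x,y)$ the neighborhood $R'_y$ in $U$, and put $S=R_x$.
\item If $\Lambda$ is column $y$, give its vertices label $1$, give $(x,y)$ the neighborhood $R_x$ in $U$, and put $S=R'_y$.
\end{itemize}
Label $Q\setminus\Lambda$ uniformly at random, subject to $Q$ containing $h^2/2$ vertices of each of the labels $1$ and $2$. This extends $\tau$ to some $\sigma_0\in\Sigma_\beta$. Let $A$ agree with $G$ inside $U$ and inside $\Lambda$, and have the neighborhoods just described between $\Lambda$ and $U$. On pairs meeting $Q\setminus\Lambda$, sample $A$ afresh from $\mathrm{SBM}(\sigma_0)$. The construction has two properties.
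\begin{itemize}
\item[(a)] Given $\sigma_0$, $\Lambda$ and the type of the line, $A\sim\mathrm{SBM}(\sigma_0)$. By symmetry, given the type, $\sigma_0$ and $A$, the set $\Lambda$ is a uniform $h$-subset of one class of $\sigma_0$.
\item[(b)] Every pair on which $A$ and $G$ differ either meets $Q\setminus\Lambda$ or joins $\Lambda$ to $S$. Hence these pairs all meet $Q$, and they also all meet $T=(Q\setminus\Lambda)\cup S$.
\end{itemize}

\paragraph{Step 3: On input $G$, many lines are mislabeled.}
Let $E$ be the set of labelings that, for some $\pi\in S_K$, differ from $\pi\circ\tau$ on at most $r_0n$ vertices of $U$. By (a) and our assumption, $\Prob(M(A)\in E,\ \mathcal G)\ge\frac12e^{-\sqrt a}\ge\frac12e^{-\eps a}$. Apply \eqref{eq:group} to the set $Q$, conditionally on the whole construction. Since $|Q|\le4a$,
\[
\Prob(M(G)\in E,\ \mathcal G)\ge\tfrac12e^{-5\eps a}-4a\delta .
\]
Take a labeling in $E$ with a witness $\pi$. Count a grid vertex as wrong for its row if its label is not $\pi(2)$, and as wrong for its column if its label is not $\pi(1)$. Every grid vertex is wrong for at least one of its two lines. So the fraction of wrong vertices, averaged over the $2h$ lines, is at least $1/2$. It follows that at least a third of the lines have $h/4$ or more wrong vertices.

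Let $E'$ be the set of labelings that, for some $\pi$, differ from $\pi\circ\sigma_0$ on at most $r_0n$ vertices of $U\setminus S$ and on at least $h/4$ vertices of $\Lambda$. The line is chosen independently of Step 1 and of $M(G)$, so
\[
\Prob(M(G)\in E',\ \mathcal G)\ge\tfrac13\Prob(M(G)\in E,\ \mathcal G).
\]

\paragraph{Step 4: Carry the errors back to $A$.}
The event $E'$ depends only on coordinates outside $T$, and $|T|\le12a$ on $\mathcal G$. By (b) and \eqref{eq:group},
\begin{equation}\label{eq:lb1}
\Prob(M(A)\in E',\ \mathcal G)\ge\tfrac16e^{-17\eps a}-14a\delta\ge e^{-20\eps a}.
\end{equation}
The last step holds for large $C$, because $a\le e^{\sqrt a}\le e^{\eps a}$.

\paragraph{Step 5: The errors cannot find a random set.}
On the event in \eqref{eq:lb1}, there is $\pi$ such that $M(A)$ differs from $\pi\circ\sigma_0$ on at most $r_0n+12a\le13r_0n$ vertices, of which at least $h/4$ lie in $\Lambda$. Condition on the type of the line, $\sigma_0$, $A$ and $M(A)$. By (a), $\Lambda$ is still a uniform $h$-subset of a class of size at least $n/(\beta K)$. A union bound over $\pi$ and over subsets of $\Lambda$ shows that the event has probability at most
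\[
K!\,2^h(13\beta Kr_0)^{h/4}\le K!\,r_0^{h/8}\le K!\,e^{-C\eps a/8}.
\]
For large $C$ this contradicts \eqref{eq:lb1}.
\end{proof}

\subsection{Thresholds and minimax risk in the constant SNR regime}

\begin{corollary}[The budget for exact recovery]\label{cor:threshold}
Assume $a=o(n)$ and $\Sig\ge(1+\gamma)\log n$ for a fixed $\gamma\in(0,1)$. For $\delta\in[0,1)$, let
\[
\Psi=\min\Bigl\{\frac{\log n}{\sqrt a},\ \frac{\log(1/\delta)}a\Bigr\}.
\]
Exact recovery under $(\eps,\delta)$-joint node privacy is possible if $\eps\ge C\max\{1,\Psi\}$. It is impossible if $\Psi\ge1$ and $\eps\le c\Psi$.
\end{corollary}

\begin{proof}
Use Theorems~\ref{thm:pure} and~\ref{thm:approx} with $\gamma/3$ in place of $\gamma$. If the first term attains the minimum, Theorem~\ref{thm:pure} and $\Prob(r>0)\le n\E r$ give exact recovery. Otherwise $e^{-c\eps a}\le\delta$, and Theorem~\ref{thm:approx} applies.

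If $\Psi\ge1$, then $\log n\le a\le\log^2n$. We may increase $\eps$ to $c\Psi$. For small $c$ and large $n$, the hypotheses of Theorem~\ref{thm:lower} hold, and the success probability is at most $e^{-\sqrt a}$ for some $\sigma_0$.
\end{proof}

Let $\mathcal R_\eps$ be the infimum of $\sup_{\sigma_0}\E\,r(\sigma_0,M(A))$ over pure $\eps$-jointly node-private $M$.

\begin{corollary}[Minimax risk]\label{cor:minimax}
Let $C\le a\le n/C$ and $\eps\ge C$.
\begin{itemize}
\item[(i)] If $\eps\le\sqrt a$ and $\eps\sqrt a\le c\log(n/a)$, then $\mathcal R_\eps=\exp\{-\Theta(\eps\sqrt a)\}$.
\item[(ii)] If $\eps\ge\sqrt a$ or $\eps\sqrt a\ge C\log n$, then $\mathcal R_\eps\le\exp\{-c\,\Sig\}$.
\item[(iii)] If $a\to\infty$, $a=o(n)$ and $\eps/\sqrt a\to\infty$, then $\mathcal R_\eps\le\exp\{-(1-o(1))\Sig\}$.
\end{itemize}
\end{corollary}

Part (i) combines Theorems~\ref{thm:pure} and~\ref{thm:lower}. Part (iii) is Theorem~\ref{thm:pure} with $\gamma$ arbitrarily small, and matches the non-private rate of \cite{ZZ}. Part (ii) is proved in Appendix~\ref{app:jump}. When $\log n\ll a\ll\log^2n$, parts (i) and (ii) reveal an abrupt transition. As $\eps$ passes through the order $\log n/\sqrt a$, the exponent jumps from order $\log n$ to the non-private order $a$.

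\section{Conclusion and open problems}

The logarithmic budget in node-private community detection is the price of publishing each vertex's own label. When that label goes only to its owner, exact recovery is possible at a constant budget under approximate privacy. Pure privacy follows a square-root law in the degree, which is optimal up to constants. Three questions remain.

\begin{enumerate}
\item \textbf{Small pure budgets.} Lemma~\ref{lem:em} loses an additive $2\log K$, and Theorem~\ref{thm:pure} needs $\eps$ above a constant. We do not know whether pure joint privacy permits exact recovery with $\eps\to0$ when $a\gg\log^2n$.
\item \textbf{Constants.} We have not optimized the constants in the budgets, or tracked their dependence on $K$ and $b/a$.
\item \textbf{Worst-case efficiency.} It is open whether the same rates can be attained in polynomial time on every input.
\end{enumerate}

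\appendix

\section{Proof of Theorem~\ref{thm:pure}}\label{app:main}

Throughout the appendices, $a$ and $n/a$ exceed a sufficiently large constant.

\subsection{The SBM is regular with few weak vertices}

\begin{lemma}\label{lem:typical}
Let $\sigma_0\in\Sigma_\beta$ and $A\sim\mathrm{SBM}(\sigma_0)$. Then $(A,\sigma_0)$ is regular with probability at least $1-e^{-a}$. Each vertex is weak with probability at most $e^{-(1-\gamma/2)\Sig}$.
\end{lemma}

\begin{proof}
For disjoint $X,Y$, the variable $\1_X^\top A\1_Y$ has variance at most $an/4$. By Bernstein's inequality it deviates from its mean by more than $2\sqrt a\,n$ with probability at most $2e^{-4n}$. There are $3^n$ pairs $(X,Y)$, so (R1) fails with probability at most $2e^{-2n}$.

Suppose (R2) fails for a set $S$ of size $s$. Then $\kappa a\le s\le\kappa_1n$, and some set $F$ of $f=\lfloor C_1s/a\rfloor+1\le s$ vertices has $\kappa a$ or more neighbors in $S$ at each of its members. This gives at least $\kappa af/2\ge8s/\kappa$ distinct edges among at most $sf$ pairs. The choice of $\kappa_1$ ensures $2es/(\kappa n)\le(s/(en))^{1/2}$. By \eqref{eq:chernoff}, the probability for fixed $(S,F)$ is at most
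\[
\Bigl(\frac{2es}{\kappa n}\Bigr)^{\kappa af/2}\le\Bigl(\frac s{en}\Bigr)^{4s/\kappa}.
\]
There are at most $(en/s)^{2s}$ choices of $(S,F)$. Hence (R2) fails with probability at most $\sum_{s\ge\kappa a}e^{-2s/\kappa}\le2e^{-2a}$. This proves the first claim.

Let $\sigma_0(i)=l\ne k$, and let $n_k,n_l$ be the class sizes. Then
\[
s_k(N_A(i),\sigma_0)-s_l(N_A(i),\sigma_0)=\sum_{\sigma_0(j)=k}(A_{ij}-\lambda)-\sum_{\sigma_0(j)=l,\ j\ne i}(A_{ij}-\lambda)+\lambda .
\]
By Markov's inequality and \eqref{eq:mgf}, this exceeds $-8\kappa a$ with probability at most
\[
\exp\{t(8\kappa a+\lambda)-(n_k+n_l-1)I/2\}\le\exp\{1-(1-\gamma/4)\Sig\}.
\]
Here we used \eqref{eq:kappa}, $(n_k+n_l)I/2\ge\Sig$ and $t\lambda+I/2=O(a/n)$. Sum over $k$, and add $e^{-8a}$ for the degree condition.
\end{proof}

\subsection{Nearby regular pairs have nearly the same labels}

We will compare scores as follows. Suppose $\sigma$ and $\tau$ agree outside $S$, where $|S|\le\kappa_1n$. Suppose also that $X\setminus S'=X'\setminus S'$ for some $S'\supseteq S$. Since $\lambda|S|\le\kappa a/2$, for every $k$ we have
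\begin{equation}\label{eq:compare}
|s_k(X,\sigma)-s_k(X',\tau)|\le\max\{|X\cap S'|,|X'\cap S'|\}+\kappa a/2 .
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(B,\sigma)$ and $(A,\tau)$ be regular, with $u$ and $N$ weak vertices respectively. Suppose $A$ and $B$ differ only on pairs meeting $T$, where $|T|\le\kappa_1n/2$. Let
\[
V=\{i:\ N_A(i)\setminus T=N_B(i)\setminus T\}\supseteq[n]\setminus T .
\]
After renaming $\tau$, the set $F=\{i\in V:\sigma(i)\ne\tau(i)\}$ satisfies
\[
|T\cup F|\le\kappa_1n\qquad\text{and}\qquad|F|\le2(u+N)+4C_1|T|/a .
\]
In particular, if both pairs are perfect and $|T|<a/(4C_1)$, then $\sigma=\tau$ outside $T$.
\end{lemma}

\begin{proof}
Split $[n]\setminus T$ into $K^2$ cells according to $(\tau(i),\sigma(i))$. Let $X,Y$ be distinct cells that share one of the two coordinates. One of $P_\sigma,P_\tau$ equals $p$ on $X\times Y$ and the other equals $q$, while $A=B$ there. So (R1) gives $(p-q)|X||Y|\le2C_0\sqrt a\,n$, and the smaller cell has size at most $Cna^{-1/4}$. The cells above this size therefore form a partial matching between the two sets of labels. Rename $\tau$ by a permutation extending this matching. Then $|F\setminus T|\le CK^2na^{-1/4}\le\kappa_1n/2$, so $S=T\cup F$ has size at most $\kappa_1n$.

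Let $i\in V$ be firm in both pairs, with fewer than $\kappa a$ neighbors in $S$ in each graph. By \eqref{eq:compare} with $S'=S$, its scores in the two pairs differ by at most $3\kappa a/2$. The leading label has margin $8\kappa a$, so $\sigma(i)=\tau(i)$. Applying (R2) to both graphs gives
\[
|F|\le u+N+2C_1(|T|+|F|)/a .
\]
Rearranging, with $a\ge4C_1$, completes the proof.
\end{proof}

\subsection{Each error costs $\sqrt a$}

\begin{lemma}\label{lem:game}
Let $(A,\tau)$ be regular with $N$ weak vertices. If a play of cost $L\le\kappa_1n/4$ ends at $(A,\sigma)$, then
\[
d(\sigma,\tau)\lesssim N+\frac L{\sqrt a}+\frac{L^2}n .
\]
\end{lemma}

\begin{proof}
Let the play start at $(B,\sigma^0)$, which has at most $L/\sqrt a$ weak vertices. Let $T$ consist of the vertices at which a vertex or silent move is made, and the endpoints of all edge moves. Then $|T|\le2L$, and only pairs meeting $T$ ever change. More precisely:
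\begin{equation}\label{eq:frozen}
\text{a pair $\{v,j\}$ with $j\notin T$ changes only at a vertex or silent move at $v$.}
\end{equation}
Rename $\tau$ and define $F$ by Lemma~\ref{lem:rigid}, and put $S=T\cup F$. Then $\sigma^0=\tau$ outside $S$, and
\begin{equation}\label{eq:FS}
|S|\le\kappa_1n,\qquad|F|\lesssim N+L/\sqrt a,\qquad|S|\lesssim N+L .
\end{equation}

A vertex with no vertex or silent move keeps its label, and lies in $V$ by \eqref{eq:frozen}. So at most $|F|$ such vertices end with a wrong label. At most $L/\sqrt a$ vertices have a silent move. It remains to treat the vertices $v$ that have a vertex move and no silent move.

For each epoch $e$, let $L_e\le\Delta$ be its number of vertex moves. Let $Y_e$ be the set of vertices whose counter reaches $m$ during it. Each move has at most $D$ voters, so
\begin{equation}\label{eq:Y}
|Y_e|\le DL_e/m\le10\sqrt a\,L_e\le\kappa_1n .
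\end{equation}
Let $X_v$ be the set of voters at the last vertex move at $v$, and let $e$ be the epoch of that move. We claim that $v$ receives the label $\tau(v)$ unless one of the following holds:
\begin{enumerate}
\item[(1)] $v$ is weak in $(A,\tau)$;
\item[(2)] $|N_A(v)\cap S|\ge\kappa a$;
\item[(3)] $|N_A(v)\cap Y_e|\ge\kappa a$;
\item[(4)] $|X_v\cap T|\ge\kappa a$.
\end{enumerate}
Assume that none holds. By \eqref{eq:frozen}, the neighbors of $v$ outside $T$ just after its last move are exactly $N_A(v)\setminus T$. Hence $|X_v|<8a+\kappa a\le D$, and the list of voters was not truncated. Every neighbor outside $Y_e$ therefore voted. With $S'=S\cup Y_e$, we obtain
\[
X_v\setminus S'=N_A(v)\setminus S',\qquad|N_A(v)\cap S'|<2\kappa a,\qquad|X_v\cap S'|<3\kappa a .
\]
By \eqref{eq:compare}, $s_k(X_v,\sigma^0)$ and $s_k(N_A(v),\tau)$ differ by less than $4\kappa a$ for every $k$. Since $v$ is firm, the rule chooses $\tau(v)$. This proves the claim.

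We now count the exceptions. Case (1) accounts for at most $N$ vertices. By (R2) and \eqref{eq:FS}, case (2) accounts for at most $C_1|S|/a\lesssim N+L/a$. By (R2) and \eqref{eq:Y}, case (3) accounts for at most
\[
\sum_eC_1|Y_e|/a\le10C_1L/\sqrt a .
\]
Finally, each vertex of $T$ votes at most $m$ times per epoch, and there are at most $1+L/\Delta$ epochs. Since $\Delta\asymp n/\sqrt a$, case (4) accounts for at most
\[
\frac1{\kappa a}\sum_v|X_v\cap T|\le\frac{2Lm}{\kappa a}\Bigl(1+\frac L\Delta\Bigr)\lesssim\frac L{\sqrt a}+\frac{L^2}n .\qedhere
\]
\end{proof}

Put $\varphi(f)=\min\{f\sqrt a,\sqrt{fn}\}$. Lemma~\ref{lem:game} implies that, for regular $(A,\tau)$ with $N$ weak vertices,
\begin{equation}\label{eq:cost}
L_A(\sigma)\ge c_2\,\varphi(d(\sigma,\tau))\qquad\text{whenever }d(\sigma,\tau)\ge C_2N,
\end{equation}
for suitable constants $c_2,C_2$. Plays of cost above $\kappa_1n/4$ are covered too, because $\varphi(f)\le n$.

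\subsection{Summing over labelings}

\begin{lemma}\label{lem:count}
Let $x\ge2\log(eK)+2$ and $f_0=eKn\,e^{-x\sqrt a/2}$. For every $\tau$,
\[
\sum_{\sigma:\ d(\sigma,\tau)\ge f_0}d(\sigma,\tau)\,e^{-x\varphi(d(\sigma,\tau))}\lesssim e^{-x\sqrt a/2}.
\]
\end{lemma}

\begin{proof}
At most $K!\,(eKn/f)^f$ labelings are at distance $f$. For $f_0\le f\le n$, the quantity $\log(eKn/f)$ is at most $x\sqrt a/2$ by the choice of $f_0$. It is also at most $x\sqrt{n/f}/2$, because $\log y\le\sqrt y$. So $f\log(eKn/f)\le x\varphi(f)/2$. As $\varphi(f)\ge\sqrt{fa}$, the sum is at most
\[
K!\sum_{f\ge1}fe^{-x\sqrt{fa}/2}\le K!\,e^{-x\sqrt a/2}\sum_{f\ge1}fe^{1-\sqrt f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Privacy is Lemma~\ref{lem:privacy}. Suppose $(A,\sigma_0)$ is regular with $N$ weak vertices. The play with no moves gives $L_A(\sigma_0)\le\sqrt a\,N$. Let $f=d(\sigma,\sigma_0)\ge C_3aN$, where $C_3$ is a large constant. Since $N\le n$, we have $\varphi(f)\ge\sqrt{C_3a}\,N$. By \eqref{eq:cost},
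\[
L_A(\sigma)-L_A(\sigma_0)\ge c_2\varphi(f)/2 .
\]
Hence $\Prob(\hat\sigma=\sigma\mid A)\le e^{-x\varphi(f)}$ with $x=c_2\eps/8$. For $\eps\ge C$, Lemma~\ref{lem:count} yields
\[
\E[d(\hat\sigma,\sigma_0)\mid A]\le C_3aN+f_0+Ce^{-x\sqrt a/2}.
\]
Divide by $n$, average over $A$, and use Lemma~\ref{lem:typical}:
\[
\E\,r(\sigma_0,\hat\sigma)\le e^{-a}+C_3a\,e^{-(1-\gamma/2)\Sig}+Ce^{-c_2\eps\sqrt a/16}.
\]
Since $a\gtrsim\Sig\gtrsim a$, $\Sig\le a$, and $a$ is large, the theorem follows.
\end{proof}

\section{Auxiliary results}\label{app:aux}

By Lemma~\ref{lem:typical} and a union bound,
\begin{equation}\label{eq:perfect}
\Prob\bigl((A,\sigma_0)\text{ is not perfect}\bigr)\le ne^{-(1-\gamma)\Sig}.
\end{equation}
Fix a constant $c_1>0$ with $c_1<\min\{\kappa,1/(4C_1)\}$.

\subsection{Proof of Theorem~\ref{thm:approx}}

Simplify the game. Plays start from perfect pairs, only vertex moves are allowed, and \emph{all} neighbors of the rewired vertex vote. Let $L_A(\sigma)$ now denote the least number of moves in this game. It satisfies \eqref{eq:extend}. Put $L_0=\lfloor c_1a/2\rfloor$.

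\paragraph{Short plays make no errors.}
Let $(A,\tau)$ be perfect, and let a play with at most $2L_0$ moves end at $(A,\sigma)$. Let $T$ be the set of moved vertices. By Lemma~\ref{lem:rigid}, after renaming, $\sigma=\sigma^0=\tau$ outside $T$. For $v\in T$, the voters at its last move agree with $N_A(v)$ outside $T$. By \eqref{eq:compare} the scores change by at most $|T|+\kappa a/2\le2\kappa a$, so $\sigma(v)=\tau(v)$. Thus $\sigma$ is a renaming of $\tau$.

\paragraph{Few labelings are cheap, for any graph $A$.}
Suppose some play with at most $L_0$ moves, made at a set $T$, leads from a perfect pair $(B,\sigma^0)$ to $A$. Any play with at most $L_0$ moves ending at $(A,\sigma)$ can be continued to the graph $B$ by moves at $T$. By the previous paragraph, $\sigma$ agrees outside $T$ with a renaming of $\sigma^0$. So at most $K!K^{L_0}$ labelings have $L_A(\sigma)\le L_0$.

\paragraph{The mechanism.}
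Let $\eta=\eps/4$. Give $\sigma$ the weight $W_A(\sigma)=e^{-\eta L_A(\sigma)}$ if $L_A(\sigma)\le L_0$, and zero otherwise. Give an extra outcome $\bot$ the weight $e^{-\eta L_0/2}$. Sample in proportion to these weights, and replace $\bot$ by a fixed labeling. Let $Z_A$ be the total weight. The labelings with $L_A(\sigma)=L_0$ have total weight at most $\delta Z_A$, where
\[
\delta=K!K^{L_0}e^{-\eta L_0/2}\le e^{-c\eps a}\le\tfrac12\qquad\text{for }\eps\ge C .
\]
Let $A\sim_vA'$, and let $E$ be an event that does not depend on coordinate $v$ and may contain $\bot$. Argue as in Lemma~\ref{lem:em} for those $\sigma_{-v}$ that have a completion of cost below $L_0$. This gives
\[
W_A(E)\le Ke^\eta W_{A'}(E)+\delta Z_A .
\]
Exchanging $A$ and $A'$ and taking the whole space gives $Z_{A'}\le2Ke^\eta Z_A$. So \eqref{eq:dp} holds with the factor $2K^2e^{2\eta}\le e^\eps$.

If $(A,\sigma_0)$ is perfect, the labelings of positive weight are exactly the renamings of $\sigma_0$, each of weight one. The outcome $\bot$ has probability at most $e^{-\eta L_0/2}\le e^{-c\eps a}$. Together with \eqref{eq:perfect}, this proves the theorem.\qed

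\subsection{Proof of Proposition~\ref{prop:small}}

We use propose-test-release \cite{DL}, with $\gamma=1/2$. Let $\ell(A)$ be the least size of a set $T$ such that $A$ differs from the graph of some perfect pair only on pairs meeting $T$. Then $|\ell(A)-\ell(A')|\le1$ for $A\sim_vA'$. Put $H=\lceil(2/\eps)\log(1/\delta)\rceil$ and $\theta=\eps/(400H^2)$. The hypothesis gives $5H\le c_1a$ and $\theta\kappa a\ge2\log n$.

Add Laplace noise of scale $2/\eps$ to $\ell(A)$. If the result exceeds $H$, output a fixed labeling. Otherwise choose a perfect pair $(B,\sigma)$ attaining $\ell(A)$, by a fixed rule, and define
\[
g_i(k)=\min\Bigl\{\kappa a,\ \max_ls_l(N_A(i),\sigma)-s_k(N_A(i),\sigma)\Bigr\}.
\]
Independently for each $i$, draw label $k$ with probability proportional to $e^{-\theta g_i(k)}$. Output a uniformly random renaming of the result.

Let $A\sim_vA'$. If $\ell(A)$ or $\ell(A')$ exceeds $2H$, each graph passes the test with probability at most $\delta/2$, and \eqref{eq:dp} holds. Otherwise let $(B,\sigma)$ and $(B',\sigma')$ be the chosen pairs. The four graphs differ only on pairs meeting a set $T\ni v$ with $|T|\le5H$. By Lemma~\ref{lem:rigid} we may assume $\sigma=\sigma'$ outside $T$, since renaming does not change the output law.

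For $i\notin T$, firmness in $B$ and in $B'$ gives $g_i(k)=\kappa a\,\1\{k\ne\sigma(i)\}$ for both inputs. For $i\in T\setminus\{v\}$, the scores for the two inputs differ by at most $2|T|$, so the values $g_i(k)$ differ by at most $20H$. The log-likelihood ratio of the labels outside $v$ is therefore at most $5H\cdot2\theta\cdot20H=\eps/2$. The test costs another $\eps/2$, which proves privacy.

If $(A,\sigma_0)$ is perfect, the test fails with probability at most $\delta/2$. When it passes, $B=A$ and $\sigma$ is a renaming of $\sigma_0$, by Lemma~\ref{lem:rigid}. Some label is then wrong with probability at most $nKe^{-\theta\kappa a}\le K/n$. Finally, \eqref{eq:perfect} is at most $1/n$ because $a\ge C\log n$.\qed

\subsection{Proof of Proposition~\ref{prop:time}}\label{app:time}

We use two published results. First, there is an absolute constant $C_0\ge2$ such that, for $a\ge\log n$,
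\[
\|A-P_{\sigma_0}\|_{\mathrm{op}}\le C_0\sqrt a
\]
with probability $1-o(1)$ \cite[Theorem~5.2]{LR}. This is the constant of Section~\ref{sec:estimator}. Second, for fixed $K$ and $\beta$, $a\asymp b$ and $(a-b)^2/a\to\infty$, the polynomial-time algorithm of \cite{GMZZ} returns $\tau$ with $r(\sigma_0,\tau)\le e^{-(1-o(1))\Sig}$ with probability $1-o(1)$. Under our hypothesis this bound is below $1/n$.

Compute $\tau$. Check that $\|A-P_\tau\|_{\mathrm{op}}\le C_0\sqrt a$ and that all vertices are firm in $(A,\tau)$. By the two results and \eqref{eq:perfect}, the check passes with probability $1-o(1)$.

On \emph{any} input, passing certifies that $(A,\tau)$ is perfect. Indeed, (R1) is immediate. For (R2), a vertex with at least $\kappa a$ neighbors in $S$ has a coordinate of at least $\kappa a/2$ in the vector $(A-P_\tau)\1_S$. This vector has squared norm at most $C_0^2a|S|$, so there are at most $C_1|S|/a$ such vertices.

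When the check passes, the law of the approximate estimator is explicit, as noted at the end of its proof. For the pure estimator, every renaming of $\tau$ has weight one. By \eqref{eq:cost} with $N=0$ and Lemma~\ref{lem:count}, all other labelings have total weight at most $1/n$ when $\eps\ge C\max\{1,\log n/\sqrt a\}$. The law is then a mixture that puts mass $1-1/n$ on a uniform renaming of $\tau$, and mass $1/n$ on a residual law. We sample the first component directly.

If the residual component is selected, or the check fails, we compute $L_A$ exhaustively. This is a shortest-path problem on the finite set of game states.\qed

\subsection{Proof of Corollary~\ref{cor:minimax}(ii)}\label{app:jump}

Take $\gamma=1/2$. If $\eps\ge\sqrt a$, or if $a\lesssim\log n\lesssim\eps\sqrt a$, Theorem~\ref{thm:pure} suffices. So assume $a\ge C'\log n$ for a large constant $C'$, and $\eps\sqrt a\ge C\log n$.

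Say that $X$ \emph{fits} label $l$ within $z$, relative to $\sigma$, if for every $k$ the count $|X\cap\sigma^{-1}(k)|$ is within $z$ of its target. The target is $p|\sigma^{-1}(k)|$ for $k=l$ and $q|\sigma^{-1}(k)|$ for $k\ne l$. By Bernstein's inequality and \eqref{eq:perfect}, the following holds with probability $1-e^{-ca}$: the pair $(A,\sigma_0)$ is perfect, and every $N_A(v)$ fits $\sigma_0(v)$ within $\kappa a$ relative to $\sigma_0$. Fix such an $A$, and write $\tau=\sigma_0$.

Modify the game of Section~\ref{sec:estimator}. Allow only perfect starting pairs and vertex moves. If the new neighborhood of $v$ fits some label within $4\kappa a$ relative to $\sigma^0$, assign the smallest such label and use no voters. Otherwise apply the original rule. Lemma~\ref{lem:em} still gives joint privacy for \eqref{eq:estimator}.

Lemma~\ref{lem:game} also remains valid for this $A$. To see this, let $v$ be outside case (2) of its proof, and let $l=\tau(v)$ have class size $n_l$. At its last move, $v$ has at least $pn_l-2\kappa a$ neighbors with $\sigma^0$-label $l$. Fitting a different label would allow at most $qn_l+5\kappa a$ of them, which \eqref{eq:kappa} excludes. So the new clause can only give $v$ its correct label.

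Now consider a play with at most $c_1a$ moves ending at $A$. By Lemma~\ref{lem:rigid}, $\sigma^0=\tau$ outside the moved set $T$, after renaming. At its last move, the neighborhood of each $v\in T$ fits $\tau(v)$ within $\kappa a+|T|+\kappa a/2\le4\kappa a$. Such a play therefore makes no errors. Combining this with \eqref{eq:cost}, every $\sigma$ at distance $f\ge1$ from $\tau$ satisfies
\[
L_A(\sigma)\ge\tfrac12c_1a+\tfrac12c_2\varphi(f).
\]
Apply Lemma~\ref{lem:count} with $x=c_2\eps/8$, for which $f_0\le1$. Since $\tau$ has weight one, the conditional probability of any error is $O(e^{-c_1\eps a/8})$. Hence $\mathcal R_\eps\le e^{-ca}\le e^{-c\,\Sig}$.\qed

\end{document}
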